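# A short proof of the classification of powers of Karpelevič arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Kirkland and Šmigoc determined when one boundary arc of the Karpelevič region is a power of another. We give a short proof directly from the classical Karpelevič–Ito theorem. Sufficiency follows from Bézout's identity and the openness of the map $w\mapsto w^c$. Necessity follows from the fact that a line meets a circle at most twice.

## 1. The theorem and earlier work

Let $\Theta_n\subset\mathbb C$ be the set of eigenvalues of $n\times n$ stochastic matrices. We take $n\ge3$, since $\Theta_1$ and $\Theta_2$ are real.

Let $I$ be an open interval between two consecutive fractions with denominators at most $n$. The part of $\partial\Theta_n$ with argument in $2\pi I$ is called an *arc*. Its *denominators* $q<s$ are the reduced denominators of the ends of $I$. By the standard properties of Farey fractions,

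$$
\gcd(q,s)=1,\qquad s\le n<q+s,\qquad |I|=\frac1{qs}. \tag{1}
$$

Exactly two arcs have these denominators. They are complex conjugates, one above the real axis and one below. Their union is written $\mathcal K_n(q,s)$ or $\mathcal K_n(s,q)$. For $S\subset\mathbb C$ and a positive integer $c$, put $S^c=\{w^c:w\in S\}$.

**Theorem** (Joshi, Kirkland and Šmigoc [4, Theorem 3.10]). *Let $q<s$ and $d=\lfloor n/q\rfloor$. Then $\mathcal K_n(q,s)=\mathcal K_n(\hat q,\hat s)^c$ if and only if*

$$
c\mid d,\qquad \gcd(c,s)=1,\qquad \{\hat q,\hat s\}=\{cq,s\}. \tag{2}
$$

In [4], condition (2) is split into two alternatives, $cq<s$ and $c=d$. The statements are equivalent, because a proper divisor $c$ of $d$ satisfies $cq\le n/2<s$.

**Earlier work.** Johnson and Paparella [3] conjectured that certain special arcs are powers of others. Kim and Kim [6] proved this, and Munger, Nickerson and Paparella [9] gave a simpler treatment of those special powers.

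The only proof of the full classification that I know is the one in [4]. It rests on a refinement of Karpelevič's theorem by Kirkland, Laffey and Šmigoc [7], which gives an implicit trigonometric equation for each arc in polar coordinates. Verbeken and Ginis [10] recently derived that equation anew. For necessity, [4] tracks the Farey fractions through the power map and differentiates the polar equation at the endpoints. For sufficiency, it matches two polar equations term by term, separately for each alternative.

**What is new.** The proof below removes the polar equation entirely. It uses no derivatives, trigonometric identities or Farey numerators, and one construction covers both alternatives. The main change is to take a root of a boundary point instead of a power. A root that lies in $\Theta_n$ is automatically on the boundary, so we never have to decide which solution of Ito's equation is the boundary point.

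Two ideas are borrowed. The plan for necessity, comparing endpoints and then directions at an endpoint, comes from [4]. The membership argument in Step 2 below is the invariant-polygon argument of Dmitriev and Dynkin [1], applied to a realisation of the kind in [3]. Both arguments are given in full.

## 2. The classical input

Apart from the Farey facts above, we use only the theorem that describes the arcs.

**Karpelevič–Ito theorem** ([5], [2]; see also [10, Theorem 1.1]). *Let $n\ge4$. Then*

$$
\partial\Theta_n=\{\rho(x)e^{2\pi ix}:x\in\mathbb R\},
$$

*where $\rho:\mathbb R\to(0,1]$ is continuous and $1$-periodic, and equals $1$ exactly at the fractions with denominator at most $n$. Each point $z$ of an arc with denominators $q<s$ satisfies*

$$
z^s(z^q-1+\alpha)^d=\alpha^dz^{qd},\qquad d=\lfloor n/q\rfloor, \tag{3}
$$

*for some $\alpha\in[0,1]$.*

The description of the boundary as a continuous radial graph is elementary and does not depend on the polar equation. Remark 1 recalls why.

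## 3. Proof of the theorem

For $n=3$, the region is the union of $[-1,1]$ and the triangle spanned by the cube roots of unity [1]. Both $\mathcal K_3(1,3)$ and $\mathcal K_3(2,3)$ have distance $1/2$ from $0$, so an equality forces $c=1$. Condition (2) also forces $c=1$, and that case is trivial. From now on $n\ge4$.

It suffices to study the relation $\hat\Gamma^c=\Gamma$ between single arcs. Indeed, suppose $\mathcal K_n(\hat q,\hat s)^c=\mathcal K_n(q,s)$, and let $\hat\Gamma$ be an arc of $\mathcal K_n(\hat q,\hat s)$. The connected set $\hat\Gamma^c$ lies in one arc of $\mathcal K_n(q,s)$ and its conjugate lies in the other, so it fills that arc. The converse follows by conjugation.

Fix an arc $\Gamma$ with interval $I$ and denominators $q<s$, and put $d=\lfloor n/q\rfloor$. We write $[u,v]$ for the segment joining two complex numbers.

**Lemma 1.** *If $\hat\Gamma$ is an arc and $\hat\Gamma^c=\Gamma$, then the denominators of $\hat\Gamma$ are $cq$ and $s$.*

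*Proof.* Let $\hat I$ be the interval of $\hat\Gamma$. The intervals $c\hat I$ and $I$ agree modulo $1$, and $|I|<1$, so they are integer translates of each other. Hence one end of $\hat I$ has a denominator divisible by $s$. That denominator is at most $n<2s$, so it equals $s$. Since $|\hat I|=1/(cqs)$, the other denominator is $cq$ by (1). ∎

**Lemma 2.** *There is a continuous function $\eta=\eta(z)$ on $\Gamma$ such that*

$$
z^q\in[1,\eta],\qquad \eta^d=z^{qd-s}. \tag{4}
$$

*Proof.* Since $0<|z|<1$, we have $\alpha\ne0$ in (3). Put $t=(1-\alpha)/\alpha\ge0$ and

$$
\eta=\frac{z^q-1+\alpha}{\alpha}=z^q+t(z^q-1).
$$

Then (4) holds. Taking moduli gives

$$
|z^q+t(z^q-1)|^2-|z|^{2q-2s/d}=0 .
$$

This quadratic in $t$ has positive leading coefficient and negative constant term. So $t$ is its unique positive root, and depends continuously on $z$. ∎

### Sufficiency

Suppose $d=cm$ and $\gcd(c,s)=1$. By Lemma 1, it is enough to find some arc whose $c$-th power is $\Gamma$.

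*Step 1: a continuous root.* The integer $k=qd-s$ is coprime to $c$. Choose integers $a,b$ with $ac+bk=1$, and for $z\in\Gamma$ define

$$
w=z^a\eta^{bm}.
$$

Then $w$ is continuous in $z$, and $\eta^{cm}=z^k$ gives

$$
w^c=z^{ac+bk}=z,\qquad w^k=\eta^{m(ac+bk)}=\eta^m .
$$

*Step 2: the root lies in $\Theta_n$.* Consider the set

$$
V=\{\eta^jw^l:\ 0\le j<m,\ 0\le l<cq\}\ \cup\ \{w^l:\ k\le l<0\},
$$

where the second part is empty if $k\ge0$. It has at most $\max(qd,s)\le n$ elements. It contains $\eta^m=w^k$, because $k\le n-s<q$.

Multiplication by $w$ sends each listed element into $V$, except possibly those with $l=cq-1$. For these, (4) gives

$$
w\cdot\eta^jw^{cq-1}=\eta^jz^q\in[\eta^j,\eta^{j+1}],
$$

and both ends of this segment lie in $V$.

Thus each $wv$ with $v\in V$ is a convex combination of elements of $V$. The coefficients form a stochastic matrix with eigenvector $(v)_{v\in V}$ and eigenvalue $w$. Adding an identity block if necessary gives $w\in\Theta_n$.

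*Step 3: the roots form an arc.* The map $u\mapsto u^c$ is open, and it sends $\Theta_n$ into itself because powers of stochastic matrices are stochastic. It therefore sends interior points to interior points. Since $w^c=z$ is a boundary point, so is $w$.

Write $z=\rho(x)e^{2\pi ix}$ with $x\in I$. By continuity, $w=\rho(x)^{1/c}e^{2\pi i(x+h)/c}$ for an integer $h$ independent of $x$. As $w\in\partial\Theta_n$,

$$
\rho\Big(\frac{x+h}{c}\Big)=\rho(x)^{1/c}\qquad(x\in I).
$$

So $\rho<1$ on the interval $(I+h)/c$, and by continuity $\rho=1$ at both its ends. The points $w$ therefore form an entire arc, whose $c$-th power is $\Gamma$.

### Necessity

Suppose $\hat\Gamma^c=\Gamma$. By Lemma 1 the denominators of $\hat\Gamma$ are $cq$ and $s$, so $\gcd(cq,s)=1$. It remains to prove $c\mid d$, and we may assume $c\ge2$.

If $cq>s$, then $cq\le n<q+s<(c+1)q$, so $c=d$.

Now let $cq<s$, and put $m=\lfloor n/(cq)\rfloor$. For $w\in\hat\Gamma$, apply Lemma 2 to $\Gamma$ at $w^c$ and to $\hat\Gamma$ at $w$. This gives numbers $\eta,\hat\eta$ with

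$$
w^{cq}\in[1,\eta]\cap[1,\hat\eta],\qquad \eta^d=w^{cqd-cs},\qquad \hat\eta^m=w^{cqm-s}.
$$

Since $w^{cq}\ne1$, the points $1,\eta,\hat\eta$ are collinear, and $\eta\ne1$.

Let $w$ tend to the endpoint $\omega$ of $\hat\Gamma$ that is a root of unity of order $cq$. Then $|\eta|,|\hat\eta|\to1$, so along a subsequence $\eta\to\xi$ and $\hat\eta\to\hat\xi$. The points $1,\xi,\hat\xi$ are collinear and lie on the unit circle. Moreover,

$$
\xi^d=\omega^{-cs}\ \text{ has order } q,\qquad \hat\xi^m=\omega^{-s}\ \text{ has order } cq. \tag{5}
$$

Hence $\hat\xi\ne1$, and $\xi\ne1$ if $q>1$. If $q=1$, then $d=s=n$, so each $\eta$ is an $n$-th root of unity other than $1$, and again $\xi\ne1$.

A line meets a circle at most twice, so $\xi=\hat\xi$. Now (5) gives $\xi^{d-cm}=1$, and it also shows that the order of $\xi$ is a multiple of $cq$. Therefore $cq\mid d-cm$, and so $c\mid d$. This proves the theorem. ∎

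## 4. Remarks

**Remark 1 (the radial graph).** The following fact is known; compare [9] and [10]. Let $z\in\Theta_n$ be nonreal. Convex combinations of powers of a stochastic matrix are stochastic, so $\Theta_n$ contains $\operatorname{conv}\{1,z,z^2,\dots\}$. These powers lie in no closed half-plane bounded by a line through $0$, so $0$ is interior to their convex hull. Hence $tz$ is interior to $\Theta_n$ for $0\le t<1$.

For $n\ge4$, the hull for $z=i$ also has $(-1,1)$ in its interior. Thus $z\mapsto z/|z|$ is a continuous bijection from the compact set $\partial\Theta_n$ to the unit circle. Its inverse is continuous, which gives $\rho$.

**Remark 2 (the powers of a given arc).** For $c\ge2$, the set $\mathcal K_n(u,v)^c$ is a pair of arcs if and only if, after possibly exchanging $u$ and $v$,

$$
c\mid u\quad\text{and}\quad u/c>\max(n-v,\ n\bmod u).
$$

Indeed, with $q=u/c$, the inequality says that $q+v>n$ and $c\mid\lfloor n/q\rfloor$.

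For $u<v$, Corollary 3.12 in the arXiv version of [4] has the condition $|v-u\lfloor n/u\rfloor|<u/c$. This agrees with ours when $n=\max(v,u\lfloor n/u\rfloor)$. In general it is too weak, as the case $n=6$, $(u,v)=(4,5)$, $c=2$ shows.

## Appendix. Powers of the sparsest realising matrices

This appendix is not needed for the theorem. The second half of [4] computes powers of the sparsest realising matrices in four cases (Theorems 5.1, 5.6, 5.11 and 5.16). One calculation covers all four. We describe the matrices by paths, much as in [11].

Fix $0<\alpha<1$. For positive integers $Q,\ell_1,\dots,\ell_m$, let $M(Q;\ell_1,\dots,\ell_m)$ be the transition matrix of the following chain. Its states are the pairs $(j,h)$ with $j\in\mathbb Z/m$ and $0\le h<\max(Q,\ell_j)$.

- If $h>0$, the state $(j,h)$ moves to $(j,h-1)$.
- The state $(j,0)$ moves to $(j,Q-1)$ with probability $1-\alpha$, and to $(j+1,\ell_{j+1}-1)$ with probability $\alpha$.

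The normal forms of Kirkland and Šmigoc [8] used in [4] are of this kind. Type I has $m=1$. Type II has $\ell_j=Q-z_j$ and Type III has $\ell_j=Q+y_j$, where $(z_j)$ and $(y_j)$ are the associated partitions.

**Proposition.** *Extend $(\ell_j)$ periodically, and put $L_0=0$ and $L_j=\ell_1+\dots+\ell_j$. Suppose $\gcd(c,L_m)=1$ and all $\ell_j\ge c$. Then $M(cq;\ell_1,\dots,\ell_m)^c$ is permutation similar to $M(q;\ell'_1,\dots,\ell'_{cm})$, where*

$$
\ell'_j=\lfloor L_j/c\rfloor-\lfloor L_{j-1}/c\rfloor .
$$

*Proof.* Let $r_j=L_j\bmod c$, so that

$$
r_{j-1}+\ell_j=r_j+c\ell'_j. \tag{6}
$$

Since $L_{j+m}=L_j+L_m$ and $\gcd(c,L_m)=1$, the pair $(j\bmod m,\ r_j)$ takes each possible value once as $j$ runs over $\mathbb Z/cm$. We may therefore rename the state $(j,r_j+ch)$ as $\langle j,h\rangle$, with $j\in\mathbb Z/cm$. By (6), the range of $h$ is $0\le h<\max(q,\ell'_j)$.

If $h>0$, then $c$ steps take $\langle j,h\rangle$ to $\langle j,h-1\rangle$. From $\langle j,0\rangle$, the chain branches exactly once in $c$ steps, because $cq$ and $\ell_{j+1}$ are at least $c$. With probability $1-\alpha$ it ends at $(j,r_j+cq-c)=\langle j,q-1\rangle$. With probability $\alpha$ it ends at $(j+1,r_j+\ell_{j+1}-c)$, which is $\langle j+1,\ell'_{j+1}-1\rangle$ by (6). ∎

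In all four cases of [4], $L_m=s$ is coprime to $c$ and $\ell_j\ge cq-(q-1)\ge c$, so the proposition applies. Let $Z_j$ and $Y_j$ be the partial sums of the periodically extended partitions. The partition of the $c$-th power then has the following parts, in cyclic order for $1\le j\le cm$:

$$
\lceil Z_j/c\rceil-\lceil Z_{j-1}/c\rceil\quad\text{(Type II)},\qquad
\lfloor Y_j/c\rfloor-\lfloor Y_{j-1}/c\rfloor\quad\text{(Type III)}.
$$
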